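\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ta}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bU}{\mathbb U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sP}{\mathsf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\ch}{ch}
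\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[$U$-modules for Kac--Moody algebras]
{$U$-modules and their duality for all weights of symmetrizable Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonsymmetric Macdonald polynomials at $t=\infty$ are characters of modules attached to level zero weights of an affine Lie algebra. We extend the theory of these modules to all weights of any symmetrizable Kac--Moody algebra, including the weights outside the Tits cone. First, we find their characters and defining relations. Second, we realize their weight spaces by logarithmic forms on moduli spaces of rational curves. Third, we prove the homological duality between the global modules and the analogues of Demazure modules. The character formula and the duality hold for quantum groups over any commutative ring, and for every order on weights given by a function satisfying a convexity inequality.
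\end{abstract}

\maketitle

\section{Introduction}

The nonsymmetric Macdonald polynomials $E_\la(x,q,t)$ of \cite{Ch} have two degenerations which are characters of modules over the Iwahori algebra. At $t=0$, in simply-laced types, one obtains the level one Demazure modules $D_\la$ (see \cite{S,I}). At $t=\infty$, by a theorem of Feigin, Kato and Makedonskyi \cite{FKM}, one obtains cyclic modules $U_\la$ defined by the vanishing of powers of root vectors. The same authors realized the global versions $\bU_\la$ on semi-infinite Schubert varieties. They also proved that the families $\{\bU_{-\la}\}$ and $\{D_\mu^*\}$ are dual for the $\Ext$-pairing in types $A$, $D$, $E_6$, $E_7$.

This duality has since been extended to type $E_8$ and to twisted affinizations \cite{CK}, to all untwisted types \cite{FKMO}, to parahoric algebras \cite{FKhM}, and to higher levels \cite{Kat}. Quantum analogues of $\bU_\la$ were constructed in \cite{NS}. The prototype in finite type is due to van der Kallen \cite{vdK}, who ordered the weights by their length (see also \cite{P,M}, and \cite{SvdK} for the theory over $\bZ$).

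These results concern algebras of finite or affine type. A level zero weight which is not a multiple of $\delta$ is conjugate neither to a dominant nor to an antidominant weight, and the known arguments reach it through the loop realization. In indefinite type such weights fill a cone with nonempty interior, and there is no loop realization. The goal of this paper is to treat all weights of all symmetrizable Kac--Moody algebras at once.

Let $\fg$ be such an algebra, with positive part $\fn$, weight lattice $P$, simple roots $\al_i$ and invariant form $(\cdot,\cdot)$. Let $\Bbbk$ be a nonzero commutative ring with a unit $v$, and let $\sA$ be the positive part of Lusztig's divided power quantum group over $\Bbbk$. We call $\Bbbk=\bC$, $v=1$ the \emph{classical case}; then $\sA=U(\fn)$. Let $\fB$ be the category of $P$-graded $\sA$-modules, and let $\sP_\la$ be the free module on one generator of weight $\la$.

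\begin{dfn}\label{def}
A function $\ph:P\to\bR$ is \emph{convex} if
\begin{equation}\label{convex}
\ph(\nu+\al_i+\al_j)-\ph(\nu+\al_i)-\ph(\nu+\al_j)+\ph(\nu)\ge(\al_i,\al_j)
\end{equation}
for all $\nu\in P$ and all $i,j$, equal or not. For such $\ph$ and $\la\in P$ we define three quotients of $\sP_\la$:
\begin{itemize}
\item $\bU_\la$ is the largest one whose weights $\nu$ satisfy $\ph(\nu)\le\ph(\la)$;
\item $U_\la$ is the largest one whose weights $\nu\ne\la$ satisfy $\ph(\nu)<\ph(\la)$;
\item $D_\la$ is the largest one whose weights $\nu\ne\la$ satisfy $\ph(-\nu)<\ph(-\la)$.
\end{itemize}
\end{dfn}

The basic example is $\ph_c(\nu)=\frac12(\nu+c,\nu+c)$ for an arbitrary $c\in P_\bR$. If $\fg$ is untwisted affine, $\la$ has level zero and $c$ is a small positive multiple of the finite Weyl vector, we recover the modules of \cite{FKM} (see \S\ref{NM}). Convexity is preserved when we add $\psi\circ\xi$, where $\xi$ is linear with all $\xi(\al_i)\ge0$ and $\psi:\bR\to\bR$ is convex in the usual sense. Note also that $D_\la$ is the module $U_\la$ for the convex function $\nu\mapsto\ph(-\nu)$.

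Let $\kappa=\prod_{\al\in\Delta_+}(1-x^\al)^{\mathrm{mult}\,\al}$. In affine type this is the Cherednik kernel at $t=0$. For $\la\in\Pi\subset P$, let $E^\Pi_\la$ be the unique series supported on $\Pi\cap(\la+Q_+)$ such that $\kappa E_\la^\Pi-x^\la$ has no terms in $\Pi$. This is the $t=0$ form of the orthogonality which defines Macdonald polynomials. An explicit formula is \eqref{chi}.

\begin{thm}\label{Th1}
Let $\ph$ be convex and $\la\in P$.
\begin{enumerate}
\item The weight spaces of $\bU_\la$ and $U_\la$ are projective $\Bbbk$-modules of finite rank, and
\[
\ch\bU_\la=E_\la^{\{\ph\le\ph(\la)\}},\qquad \ch U_\la=E_\la^{\{\la\}\cup\{\ph<\ph(\la)\}}.
\]
In particular, these series have nonnegative coefficients, and the characters do not depend on $\Bbbk$ or $v$.
\item In the classical case, for $\ph=\ph_c$, the $\fn$-module $\bU_\la$ is generated by a vector $u$ with the defining relations
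\[
X^ku=0\qquad(X\in\fg_\al,\ \al\in\Delta_+,\ k\ge1,\ \ph(\la+k\al)>\ph(\la)).
\]
The same holds for $U_\la$ with $\ge$ in place of $>$.
\end{enumerate}
\end{thm}

Our second theorem is geometric. For $\be\in Q_+$ of height $n$ we define in Section \ref{geom} an explicit line bundle $\cE_\be(\la)$ of logarithmic forms on the moduli space $\Mbar_{0,n+2}$ of stable rational curves. It is equivariant under a Young subgroup $\fS_\be\subset\fS_n$.

\begin{thm}\label{Th2}
In the classical case, let $\ph$ be convex, $n\ge2$ and $\ph(\la+\be)\le\ph(\la)$. Then $\cE_\be(\la)$ has no higher cohomology, and
\[
\bigl(H^0(\Mbar_{0,n+2},\cE_\be(\la))^{\mathrm{sgn}}\bigr)^*\simeq(\bU_\la)_{\la+\be},
\]
where $\mathrm{sgn}$ denotes the part on which $\fS_\be$ acts by the sign character.
\end{thm}

The third theorem is our main result.

\begin{thm}\label{Th3}
For every symmetrizable $\fg$, every $(\Bbbk,v)$, every convex $\ph$ and all $\la,\mu\in P$,
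\[
\Ext^p_{\fB}(\bU_{-\la},D_\mu^*)\simeq
\begin{cases}\Bbbk&(p=0,\ \la=\mu),\\ 0&(\text{otherwise}).\end{cases}
\]
\end{thm}

The filtrations constructed in its proof give a Cauchy identity and the relation between global and local characters.

\begin{cor}\label{cor}
For every $\la\in P$,
\[
\frac{x^\la}{\kappa}=\sum_{\nu}\rk(D_{-\nu})_{-\la}\cdot\ch\bU_\nu,\qquad
\ch\bU_\la=\sum_{\ph(\nu)=\ph(\la)}\rk(\bU_\la)_\nu\cdot\ch U_\nu .
\]
\end{cor}

The off-diagonal constants in \eqref{convex} cannot be lowered, as we show in the Appendix. Symmetrizability is needed to state \eqref{convex}. We prove Theorems \ref{Th1}(2) and \ref{Th2} only in the classical case.

The proof of Theorem \ref{Th1} treats one weight space at a time. We shrink the set of allowed weights until it is bounded by a quadric through $\la$ and $\la+\be$. This step is an analogue of the decomposition procedure of \cite{FM,FKM}. Then either a simple reflection lowers the height of $\be$, or $\be$ is antidominant and the set can be shrunk until nothing survives. This alternative is modelled on Kac's treatment of quiver representations \cite{K1}.

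Section \ref{Prelim} fixes the notation. Theorems \ref{Th1}, \ref{Th2} and \ref{Th3} are proved in Sections \ref{Umod}, \ref{geom} and \ref{cat}, respectively. Section \ref{cat} is independent of Section \ref{geom}.

\section{Preliminaries}\label{Prelim}

\subsection{Roots and weights}
We follow \cite{K2}. The lattice $P$ is finitely generated and the simple roots are linearly independent. The form on $P_\bR$ is nondegenerate, with $(\al_i,\al_i)\in2\bZ_{>0}$. We set $a_{ij}=\langle\al_j,\al_i^\vee\rangle$. Let $Q\supset Q_+$ be the root lattice and its positive cone. We write $\la\le\mu$ if $\mu-\la\in Q_+$; the intervals $[\la,\mu]$ of this order are finite. The denominator formula reads
\[
\kappa=\sum_{\ga\in Q_+}\kappa_\ga x^\ga=\sum_{w\in W}(-1)^{\ell(w)}x^{\rho-w\rho}.
\]
We call $\be$ antidominant if $(\be,\al_i)\le0$ for all $i$. The computation in the next lemma is from \cite{K1}.

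\begin{lem}\label{Kac}
Let $\be>0$ be antidominant. Then $\kappa_\be=0$. For $\ga\in[0,\be]$ we have $(\ga,\be-\ga)\le0$, and equality implies that $\ga$ is antidominant.
\end{lem}

\begin{proof}
The weight $\rho-\be$ is dominant and differs from $\rho$, so it is not in $W\rho$. Write $\be=\sum m_i\al_i$ and $\ga=\sum m_iz_i\al_i$ with $0\le z_i\le1$, summing over the support of $\be$. Then
\[
(\ga,\be-\ga)=\sum_im_iz_i(1-z_i)(\be,\al_i)+\frac12\sum_{i\ne j}(\al_i,\al_j)m_im_j(z_i-z_j)^2 .
\]
All terms are nonpositive. If they vanish, then $z_i$ is constant on each connected component of the support. Hence $(\ga,\al_i)=z_i(\be,\al_i)\le0$ on the support. Off the support, $(\ga,\al_i)\le0$ is automatic.
\end{proof}

\subsection{The algebra and its modules}
The algebra $\sA$ is obtained by base change from the $\bZ[v^{\pm1}]$-form of \cite{Lu}, generated by the divided powers $e_i^{(k)}$. Its weight spaces are free, and $\ch\sA=\kappa^{-1}$ (see \cite[Chapters 14 and 33]{Lu}). Let $\sigma$ be the antiautomorphism fixing all $e_i^{(k)}$. For $M\in\fB$ we set $(M^*)_\nu=\Hom_\Bbbk(M_{-\nu},\Bbbk)$, with $\sA$ acting through $\sigma$. In the classical case this is isomorphic to the usual restricted dual.

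We have $\Hom_\fB(\sP_\la,M)=M_\la$, so $\sP_\la$ is projective. For $\Pi\subset P$, the largest quotient of $M$ with weights in $\Pi$ is
\[
M^\Pi=M\Big/\sum_{\nu\notin\Pi}\sA M_\nu .
\]

\subsection{Rank one subalgebras}\label{rk1}
Fix $i$ and write $\al,s,e,f$ for $\al_i,s_i,e_i,f_i$. Let $M=\bigoplus_{y\in\bZ}M_y$ be an integrable module over quantum $\mathfrak{sl}_2$ with divided powers. For every $p\in\bZ$,
\begin{equation}\label{sl2}
\sum_{k\ge0}f^{(k)}M_{>p}=\sum_{k\ge0}e^{(k)}M_{<-p}.
\end{equation}
Indeed, by the triangular decomposition the two sides are the submodules generated by $M_{>p}$ and by $M_{<-p}$. They coincide because Lusztig's symmetry \cite[\S5.2]{Lu} preserves submodules and maps $M_y$ onto $M_{-y}$.

A \emph{string} is a coset $S=\ga+\bZ\al$ in $Q$. We use $y=\langle\ga,\al^\vee\rangle$ as a coordinate on it. The following facts are standard (cf.\ \cite[\S38.1]{Lu}).

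\begin{lem}\label{A'}
There is a graded subalgebra $\sA'\subset\sA$ with an integrable action of quantum $\mathfrak{sl}_2$, written $e^{(k)}\cdot a$ and $f^{(k)}\cdot a$, with the following properties.
\begin{enumerate}
\item $\sA=\bigoplus_{r\ge0}\sA'e^{(r)}$. Left multiplication by $e^{(k)}$ on $\sA=\sA'\otimes\bigoplus_r\Bbbk e^{(r)}$ is given by the coproduct.
\item For homogeneous $a,b\in\sA'$, the element $e^{(k)}\cdot(ab)$ is the sum over $r$ of the products $(e^{(r)}\cdot a)(e^{(k-r)}\cdot b)$, each multiplied by a power of $v$.
\item There is an antiautomorphism $\tau$ of $\sA'$ with $\tau(\sA'_\ga)=\sA'_{s\ga}$ and $\tau(e^{(k)}\cdot a)=f^{(k)}\cdot\tau(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first work over $\bQ(v)$, with $\Delta e=e\otimes1+K\otimes e$ and the adjoint action
\[
e\cdot a=ea-KaK^{-1}e,\qquad f\cdot a=(fa-af)K .
\]
For $j\ne i$, the elements $e_{j,k}=e^{(k)}\cdot e_j$ with $0\le k\le-a_{ij}$ span a simple module. Let $\sA'$ be the algebra they generate. The coproduct rules in (1) and (2) hold for any adjoint action, and they give $\sA=\sum_r\sA'e^{(r)}$.

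By \cite[37.2.5]{Lu}, the map $\tau=\sigma T'_{i,-1}$ sends $e_{j,k}$ to $e_{j,-a_{ij}-k}$. So $\tau(e\cdot a)=f\cdot\tau(a)$ holds on the generators. It extends to products by the Leibniz rules for $e$ and $f$.

Now intersect $\sA'$ with the integral form. The coproduct of an element of $\sA'$ has no term whose right factor has weight $r\al$ with $r>0$, as one checks on the generators. Thus for $a=\sum_{r\le N}a_re^{(r)}$ with $a_r\in\sA'$, the term of $\Delta a$ with right factor of weight $N\al$ is $a_NK^N\otimes e^{(N)}$. Hence the sum in (1) is direct, and all $a_r$ are integral when $a$ is. The integral part of $\sA'$ is stable under $e^{(k)}$ and under $\tau$ (see \cite[\S41.1]{Lu}), hence under $f^{(k)}$. Base change finishes the proof.
\end{proof}

\section{U-modules}\label{Umod}

In this section we compute the characters and the relations of our modules. The main step is Theorem \ref{rank}.

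\subsection{Definitions}
For $\Pi\subset P$ and $\la,\mu\in\Pi$, set
\begin{gather}
V_\Pi(\la,\mu)=(\sP_\la^\Pi)_\mu=\sA_{\mu-\la}\Big/\sum_{\nu\notin\Pi}\sA_{\mu-\nu}\sA_{\nu-\la},\notag\\
\chi_\Pi(\la,\mu)=\sum_{k\ge0}\ \sum_{\substack{\la=\nu_0<\dots<\nu_k=\mu\\ \nu_j\in\Pi}}(-1)^k\kappa_{\nu_1-\nu_0}\cdots\kappa_{\nu_k-\nu_{k-1}}.\label{chi}
\end{gather}
Both depend only on $\Pi\cap[\la,\mu]$. Solving the triangular system which defines $E^\Pi_\la$ gives $E_\la^\Pi=\sum_{\mu\in\Pi}\chi_\Pi(\la,\mu)x^\mu$.

Let $\nu\in\Pi\setminus\{\la,\mu\}$. Multiplication gives an exact sequence
\begin{equation}\label{seq}
V_\Pi(\nu,\mu)\otimes V_\Pi(\la,\nu)\to V_\Pi(\la,\mu)\to V_{\Pi\setminus\nu}(\la,\mu)\to0,
\end{equation}
and separating the chains through $\nu$ gives
\begin{equation}\label{add}
\chi_\Pi(\la,\mu)=\chi_\Pi(\nu,\mu)\chi_\Pi(\la,\nu)+\chi_{\Pi\setminus\nu}(\la,\mu).
\end{equation}
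A \emph{window} is a set $\{\ph\le0\}$ with $\ph$ convex. The class of convex functions is stable under translations, convex combinations and addition of affine functions.

\begin{thm}\label{rank}
If $\Pi$ is a window and $\la,\mu\in\Pi$, then $V_\Pi(\la,\mu)$ is a projective $\Bbbk$-module of rank $\chi_\Pi(\la,\mu)$.
\end{thm}

This implies Theorem \ref{Th1}(1). For $\bU_\la$ that is immediate. For $U_\la$, take a linear function $\xi$ with all $\xi(\al_i)>0$. On a given interval $[\la,\mu]$, the set $\{\la\}\cup\{\ph<\ph(\la)\}$ agrees with a sublevel set of $\ph+\ve\xi$ for small $\ve>0$.

The formation of $V_\Pi$ commutes with base change, and a finitely generated $\bZ[v^{\pm1}]$-module with fibres of constant dimension is projective. So in the proof of Theorem \ref{rank} we may assume that $\Bbbk$ is a field.

We argue by induction on the height of $\mu-\la$. After a translation, let $\la=0$ and $\mu=\be>0$, and assume the theorem for all smaller heights. For a window $\Pi$ containing $0$ and $\be$, set
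\[
d(\Pi)=\dim V_\Pi(0,\be)-\chi_\Pi(0,\be).
\]
We have to show that $d(\Pi)=0$.

\subsection{The decomposition procedure}

\begin{lem}\label{mono}
Let $\Pi,\Pi'$ be windows containing $0$ and $\be$, with $\Pi'\cap[0,\be]\subset\Pi$. Then $0\le d(\Pi)\le d(\Pi')$.
\end{lem}

\begin{proof}
We consider all sets inside $[0,\be]$. Write $\Pi=\{\ph\le0\}$ and $\Pi'=\{\ph'\le0\}$. After subtracting small constants, neither function vanishes on $[0,\be]$. After adding a small generic affine function to $\ph$, the ratios $\ph(\ga)/\ph'(\ga)$ are pairwise distinct. As $r$ goes from $0$ to $1$, the windows $\{(1-r)\ph+r\ph'\le0\}$ then decrease from $\Pi$ to $\Pi'$, losing one point at a time.

Consider a step from $\Omega$ to $\Omega\setminus\ga$. Since $0<\ga<\be$, the induction hypothesis applies to $V_\Omega(0,\ga)$ and $V_\Omega(\ga,\be)$. So \eqref{seq} and \eqref{add} give $d(\Omega)\le d(\Omega\setminus\ga)$. This proves the second inequality.

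A window containing all of $[0,\be]$ has $d=0$, because $\ch\sA=\sum_k(1-\kappa)^k$. Comparing it with $\Pi$ gives the first inequality.
\end{proof}

For $\ta\in P_\bR$ we set
\[
g_\ta(\ga)=(\ta,\ga)+\tfrac12(\ga,\ga),\qquad \Pi_\ta=\{g_\ta\le0\}.
\]
For $\ga\in Q\cap\Pi_\ta$ we write $V_\ta(\ga)=V_{\Pi_\ta}(0,\ga)$ and $\chi_\ta(\ga)=\chi_{\Pi_\ta}(0,\ga)$. Both vanish if $\ga\notin Q_+$.

We call the pair $(\ta,\be)$ \emph{generic} if $g_\ta(\be)=0$ and $(\ta,\ga)\notin\bQ$ for all $\ga\in Q\setminus\bQ\be$. Such $\ta$ are dense in the hyperplane $g_\ta(\be)=0$.

\begin{lem}\label{ball}
For every window $\Pi$ containing $0$ and $\be$ there is a generic pair $(\ta,\be)$ with $\Pi_\ta\cap[0,\be]\subset\Pi$.
\end{lem}

\begin{proof}
Let $\Pi=\{\ph\le0\}$ and $h(\ga)=\ph(\ga)+\frac12(\ga,\be-\ga)$. By \eqref{convex}, each increment $h(\ga+\al_i)-h(\ga)$ is nondecreasing in $\ga$.

Number the support so that $\be=\sum_{j=1}^rm_j\al_j$ with $m_j>0$. For $\ga=\sum k_j\al_j\in[0,\be]$, put $\ga^{(i)}=\sum_{j\le i}k_j\al_j$. Then
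\[
h(\ga^{(i)})-h(\ga^{(i-1)})\le h(\be^{(i-1)}+k_i\al_i)-h(\be^{(i-1)})\le\frac{k_i}{m_i}\bigl(h(\be^{(i)})-h(\be^{(i-1)})\bigr).
\]
Summing over $i$, we see that $h$ is bounded on $[0,\be]$ by an affine function which agrees with $h$ at $0$ and $\be$. These two values are nonpositive. Adding a suitable affine function of the height, we obtain a linear function $\ell$ with $\ell(\be)=0$ and $\ell\ge h$ on $[0,\be]$.

The function $\ell(\ga)-\frac12(\ga,\be-\ga)$ has the form $g_\ta$. It vanishes at $\be$ and is at least $\ph$ on $[0,\be]$. A small move of $\ta$ in the hyperplane $g_\ta(\be)=0$ does not enlarge $\Pi_\ta\cap[0,\be]$, so we can make the pair generic.
\end{proof}

If $g_\ta(\be)=0$, then $g_{-\ta-\be}(\ga)=g_\ta(\be-\ga)$. Applying $\sigma$ and reversing chains, we get
\begin{equation}\label{rev}
V_\ta(\be)\simeq V_{-\ta-\be}(\be),\qquad\chi_\ta(\be)=\chi_{-\ta-\be}(\be).
\end{equation}

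\subsection{Reflections}\label{refl}
We use the notation of \S\ref{rk1}. In this subsection $\be$ is any element of $Q\setminus\bZ\al$ with $g_\ta(\be)=0$, and the induction hypothesis is not used. Put
\[
t=\langle\ta,\al^\vee\rangle,\qquad m=\lfloor t\rfloor,\qquad n=\langle\be,\al^\vee\rangle,
\]
and assume that $t>0$ and $t\notin\bZ$. We call the points of $\Pi_\ta$ \emph{good} and the others \emph{bad}. The points $k\al$ with $k\ge1$ are bad.

On each string, $g_\ta$ is a positive multiple of $(y+t)^2$ plus a constant. So the good points of a string, if there are any, form a segment $y_1,y_1+2,\dots,y_2$. Since $y_1-2$ and $y_2+2$ are bad, we have $|y_1+y_2+2t|<2$. As $y_1+y_2$ is even,
\begin{equation}\label{ends}
y_1+y_2\in\{-2m-2,\,-2m\}.
\end{equation}
On the string of $\be$ the good points are given by $|y+t|\le|n+t|$, so there
\begin{equation}\label{top}
[y_1,y_2]=\begin{cases}[-n-2m,\ n]&(t+n>0),\\ [n,\ -n-2m-2]&(t+n<0).\end{cases}
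\end{equation}
Finally, $\Pi_{s\ta}=s\Pi_\ta$, so on each string $\Pi_{s\ta}$ is the segment $[-y_2,-y_1]$.

\begin{lem}\label{chrefl}
If $t+n>0$, then $\chi_{s\ta}(s\be)=\chi_\ta(\be)$. If $t+n<0$, then $\chi_{s\ta}(s\be)=0$.
\end{lem}

\begin{proof}
We work in the ring of series which are supported on $Q_++\bZ\al$ and have finitely many terms on each string. It contains $E=E_0^{\Pi_\ta}$ and the $s$-invariant series $\kappa'=\kappa/(1-x^\al)$. We apply a shifted Demazure operator:
\[
E'=\frac{sE-x^{(m+1)\al}E}{1-x^\al}.
\]
We claim that $E'=E_0^{\Pi_{s\ta}}$. On a fixed string, write $z^y$ for the monomial with coordinate $y$. The operator sends $z^y$ to
\begin{equation}\label{dem}
\begin{cases}z^{-y}+z^{-y+2}+\dots+z^{y+2m}&(y+m\ge0),\\ 0&(y+m=-1),\\ -(z^{y+2m+2}+\dots+z^{-y-2})&(y+m\le-2).\end{cases}
\end{equation}
If $y\in[y_1,y_2]$, all these exponents lie in $[-y_2,-y_1]$ by \eqref{ends}. So $E'$ is supported on $\Pi_{s\ta}$.

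Let $G=\kappa'E$. Then $(1-x^\al)G=\kappa E$ and $\kappa E'=sG-x^{(m+1)\al}G$. On a string other than $\bZ\al$, the series $\kappa E$ has no good terms. Hence the coefficients $G_y$ are constant for $y\in[y_1-2,y_2]$. For $y\in[y_1,y_2]$, the coefficient of $z^{-y}$ in $\kappa E'$ is $G_y-G_{-y-2m-2}$. It vanishes, because $-y-2m-2\in[y_1-2,y_2]$ by \eqref{ends}.

On the string $\bZ\al$ the series $\kappa E'$ equals $1-x^{(m+1)\al}$, and $(m+1)\al\notin\Pi_{s\ta}$. Thus $E'-E_0^{\Pi_{s\ta}}$ is supported on $\Pi_{s\ta}$, while its product with $\kappa$ has no terms there. A nonzero element of our ring has a $\le$-minimal term, and this term survives multiplication by $\kappa$. The claim follows.

It remains to read off the coefficient of $z^{-n}$ on the string of $\be$ from \eqref{top} and \eqref{dem}. If $t+n>0$, only $y=n$ contributes, with coefficient $1$. If $t+n<0$, all exponents are at most $-n-2$.
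\end{proof}

\begin{lem}\label{modrefl}
Let $t+n>0$ and $\ta'=-s(\ta+\be)$. Then $\tau$ induces a surjection $V_{\ta'}(s\be)\to V_\ta(\be)$. In particular, $\dim V_\ta(\be)\le\dim V_{s\ta}(s\be)$.
\end{lem}

\begin{proof}
The points $k\al$ with $k\ge1$ are bad. So by Lemma \ref{A'}, $\sP_0^{\Pi_\ta}=\sA'/R$, where
\[
R=\sum_{\ga\ \mathrm{bad}}\ \sum_{k\ge0}\sA'\,(e^{(k)}\cdot\sA'_\ga).
\]
This is a left ideal of $\sA'$ stable under the operators $e^{(k)}$. Since $\langle\ta',\al^\vee\rangle=t+n>0$, we have $\sP_0^{\Pi_{\ta'}}=\sA'/R'$ in the same way. From $g_{\ta'}(\ga)=g_\ta(\be-s\ga)$ we get
\[
\tau(R')=\sum_{\ga\ \mathrm{bad}}\ \sum_{k\ge0}(f^{(k)}\cdot\sA'_{\be-\ga})\,\sA' .
\]
We must show that $\tau(R')_\be\subset R$. Fix a string $S$, and let $Y$ and $X$ be the parts of $\sA'$ with weights in $S$ and in $\be-S$. They are $\mathfrak{sl}_2$-modules. The required inclusion is
\[
(f^{(k)}\cdot X_{n-y})\,Y_{y+2k}\subset R\qquad\text{for every bad point $y$ of $S$ and every $k\ge0$}.
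\]
This is clear if $y+2k$ is bad. Otherwise $S$ has a good segment $[y_1,y_2]$, and $y<y_1$. By \eqref{sl2},
\[
f^{(k)}\cdot X_{n-y}\subset\sum_r e^{(r)}\cdot X_{<y_1-n}.
\]

We have $X_{<y_1-n}Y\subset R$. Indeed, $Y_{>y_2}\subset R$. The product $X_{<y_1-n}Y_{\le y_2}$ lies on the string of $\be$, in coordinates less than $y_1+y_2-n\le-n-2m$, and these points are bad by \eqref{top}.

Since $R$ and $Y$ are stable under all $e^{(r)}$, Lemma \ref{A'}(2) and induction on $r$ give $(e^{(r)}\cdot X_{<y_1-n})Y\subset R$. This proves the first assertion. The second follows from \eqref{rev}, because $-\ta'-s\be=s\ta$.
\end{proof}

\subsection{Characters}\label{pf}

\begin{proof}[Proof of Theorem \ref{rank}]
By Lemmas \ref{mono} and \ref{ball}, it suffices to prove that $d(\Pi_\ta)\le0$ for every generic pair $(\ta,\be)$. If $\be$ is a multiple of a simple root, then $[0,\be]\subset\Pi_\ta$ and $d(\Pi_\ta)=0$.

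Suppose that $\be$ is antidominant. Write $g_\ta(\ga)=\ell(\ga)-\frac12(\ga,\be-\ga)$ with $\ell$ linear. For small $\ve>0$, consider the window
\[
\Pi'=\{\ga:\ \ve\ell(\ga)-\tfrac12(\ga,\be-\ga)\le0\},
\]
which contains $0$ and $\be$. By Lemma \ref{Kac}, each $\ga\in\Pi'\cap[0,\be]$ has $(\ga,\be-\ga)=0$ and $\ell(\ga)\le0$. So it is antidominant and lies in $\Pi_\ta$.

No $k\al_i$ with $k\ge1$ is antidominant, and the $e_i^{(k)}$ generate $\sA$. Hence $V_{\Pi'}(0,\be)=0$. Also $\chi_{\Pi'}(0,\be)=0$, because the first factor of each term in \eqref{chi} vanishes by Lemma \ref{Kac}. Therefore $d(\Pi_\ta)\le d(\Pi')=0$.

In the remaining case there is a simple root $\al$ with $n=\langle\be,\al^\vee\rangle>0$ and $\be\notin\bZ\al$. The number $t=\langle\ta,\al^\vee\rangle$ is irrational. There are three possibilities.

(a) $t>0$. Either $s\be\notin Q_+$, or $s\be$ has smaller height than $\be$. In both cases $\dim V_{s\ta}(s\be)=\chi_{s\ta}(s\be)$. Lemmas \ref{modrefl} and \ref{chrefl} give
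\[
\dim V_\ta(\be)\le\chi_{s\ta}(s\be)=\chi_\ta(\be).
\]

(b) $t<-n$. The symmetry \eqref{rev} replaces $t$ by $-t-n>0$, and (a) applies.

(c) $-n<t<0$. Lemma \ref{chrefl}, applied to $(s\ta,s\be)$, gives $\chi_\ta(\be)=0$. We show that $V_\ta(\be)=0$. Put $a=\lfloor-t\rfloor$ and $b=\lfloor t+n\rfloor=n-1-a$. The points $k\al$ with $k>a$ and the points $\be-k\al$ with $k>b$ lie outside $\Pi_\ta$.

By Lemma \ref{A'}(1), the left multiplications by the $e^{(k)}$ on $M=\sA/\sum_{k>a}\sA e^{(k)}$ extend to an integrable $\mathfrak{sl}_2$-action. Namely, $M$ is the tensor product of $\sA'$ with the Weyl module of lowest weight $-a$. The image of $\sA_\be$ in $M$ has $\mathfrak{sl}_2$-weight $n-a=b+1$. By \eqref{sl2} with $p=b$, it lies in $\sum_{k>b}e^{(k)}M$. Hence $V_\ta(\be)=0$.
\end{proof}

\subsection{Defining relations}
In this subsection we are in the classical case. For $\be>0$, let $\fn^\be$ be the sum of the root spaces $\fg_\al$ with $\al\in\Delta_+\cap\bQ\be$.

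\begin{lem}\label{wall}
For a generic pair $(\ta,\be)$, the map $U(\fn^\be)_\be\to V_\ta(\be)$ is surjective.
\end{lem}

\begin{proof}
We use induction on the height and follow the cases of \S\ref{pf}. The claim is trivial for multiples of simple roots and in case (c).

The pairs $(-\ta-\be,\be)$ and $(-s(\ta+\be),s\be)$ are again generic. The map $\sigma$ preserves each root space. The elements $e_{j,k}$ generate the Lie algebra $\bigoplus_{\ga\in\Delta_+\setminus\al}\fg_\ga$ and are permuted by $\tau$, so $\tau(\fn^{s\be})=\fn^\be$. Thus Lemma \ref{modrefl} and \eqref{rev} settle cases (a) and (b).

Let $\be$ be antidominant. Consider a product of root vectors of total weight $\be$ with a factor of weight $\ga\notin\bQ\be$. We have $g_\ta(\ga)\ne0$ and
\[
g_\ta(\ga)+g_\ta(\be-\ga)=-(\ga,\be-\ga)\ge0 .
\]
So $\ga$ or $\be-\ga$ lies outside $\Pi_\ta$. Moving this factor to the right end or to the left end, respectively, gives zero in $V_\ta(\be)$. The move changes the product only by shorter products of root vectors. Induction on the length of the product finishes the proof.
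\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}(2)]
Put $\ta=\la+c$, so that $\ph(\la+\ga)-\ph(\la)=g_\ta(\ga)$. Let $M$ be the module with the stated relations, graded so that $u$ has weight $0$. It surjects onto $\bU_\la$. So it suffices to show that $g_\ta\le0$ on the weights of $M$.

Suppose that $M_{\ga_0}\ne0$ and $g_\ta(\ga_0)>0$. Choose $\eta\in P_\bR$ such that the numbers $(\eta,\al_i)$ are positive and algebraically independent over the field generated by the $(\ta,\al_i)$. Among the nonzero weights of $M$ in $[0,\ga_0]$, choose $\be$ maximizing $r=g_\ta(\be)/(\eta,\be)$.

Then $r>0$, the pair $(\ta-r\eta,\be)$ is generic, and all weights of $M$ in $[0,\be]$ lie in $\Pi_{\ta-r\eta}$. So $M_\be$ is a quotient of $V_{\ta-r\eta}(\be)$. By Lemma \ref{wall}, $M_\be=U(\fn^\be)_\be u$.

If $(\be,\be)>0$, then $\fn^\be$ is zero or is spanned by one real root vector $X$. Then $M_\be$ is zero or is spanned by some $X^ku$, which vanishes because $g_\ta(\be)>0$.

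If $(\be,\be)\le0$, then $g_\ta$ is concave on the real segment from $0$ to $\be$. So it is positive on this segment away from $0$, and every root vector of $\fn^\be$ of weight at most $\be$ kills $u$. In both cases $M_\be=0$, a contradiction.

On any finite set of weights, the statement for $U_\la$ is the statement for $\bU_\la$ with $c$ replaced by $c+\ve\eta$, where $\ve>0$ is small.
\end{proof}

\begin{rem}
In indefinite type, imaginary roots are needed even for the global modules. Let $a_{12}=a_{21}=-3$, $(\al_i,\al_i)=2$ and $c=0$, and let $\la$ have coordinates $(4,-2)$ in the fundamental weights. Then $(\la,\la)=8/5>0$, so $\pm\la$ lie outside the Tits cone. We have $[e_1,e_2]u=0$ in $\bU_\la$. In weight $\la+\al_1+\al_2$, the real root relations give only $e_2e_1u=0$.
\end{rem}

\subsection{Nonsymmetric Macdonald polynomials at infinity}\label{NM}
We compare our modules with those of \cite{FKM}. Let $\fg$ be untwisted affine, in the classical case. Let $\la$ be a weight of the underlying finite root system, viewed as a level zero weight. Take $\ph=\ph_c$ with $c=\ve\bar\rho$, where $\bar\rho$ is the finite Weyl vector and $\ve>0$ is small, depending on $\la$.

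For a real root $\al$ with finite part $\bar\al$ and for $k\ge1$, the inequality $\ph(\la+k\al)>\ph(\la)$ means
\[
k\ge-\langle\la,\bar\al^\vee\rangle\quad(\bar\al>0),\qquad k\ge-\langle\la,\bar\al^\vee\rangle+1\quad(\bar\al<0).
\]
Moreover, $\ph(\la+k\delta)=\ph(\la)$. So the relations of \cite[\S3.1]{FKM}, written with the longest $\sigma$ such that $\la=\sigma(\la_-)$, hold in our $U_\la$ and $\bU_\la$.

Conversely, by \cite[Theorem 1.2 and Corollary 1.4]{FKM}, the local module defined there has character $w_0E_{w_0\la}(x,q^{-1},\infty)$, and the global one has the same finite weights. By the triangularity of $E_{w_0\la}$, the finite weight $\la$ occurs once in the local module. Every other finite weight $\nu$ is shorter than $\la$, or has the same length and satisfies $\nu<\la$. In both cases $\ph(\nu)<\ph(\la)$. Hence the two definitions agree.

In types $ADE$ the same argument identifies $D_\la$ with the level one Demazure module, up to the twist by $\Lambda_0$. It uses the relations in \cite[Remark 3.1]{FKM} and the character formula of \cite{S,I}. Thus Theorem \ref{Th3} contains \cite[Theorem 1.5]{FKM}, together with its later extension to $E_8$.

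\section{Global U-modules and sheaves on moduli spaces of curves}\label{geom}

In this section we are in the classical case. The description of enveloping algebras by logarithmic forms is due to Schechtman and Varchenko \cite{SV}; see \cite{BM} for related pole conditions. The forms $\omega_w$ below are the cell forms of \cite{BCS}, and the vanishing argument is in the spirit of \cite{ESV}.

Write $\be=\al_{i_1}+\dots+\al_{i_n}$ and $N=\{1,\dots,n\}$. Let $\fS_\be$ be the stabilizer of the sequence $(i_a)$. For $S\subset N$ put
\[
\be_S=\sum_{a\in S}\al_{i_a},\qquad b(S)=\sum_{a<a'\ \text{in}\ S}(\al_{i_a},\al_{i_{a'}}).
\]
We label the marked points of $\Mbar=\Mbar_{0,n+2}$ by $N\cup\{0,\infty\}$. The open stratum is
\[
\{t\in\mathbb P^{n-1}:\ t_a\ne0,\ t_a\ne t_{a'}\text{ for }a\neq a'\}.
\]
The boundary $\partial$ has simple normal crossings. Its components are of two kinds:
\begin{itemize}
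\item $C_S$ for $\emptyset\ne S\subsetneq N$, where the points of $S$ collide with $0$;
\item $Z_S$ for $S\subset N$ with $|S|\ge2$, where they collide with one another.
\end{itemize}
We define
\[
\cE_\be(\la)=\omega_{\Mbar}\Bigl(\sum_{\ph(\la+\be_S)\le\ph(\la)}C_S+\sum_{b(S)<0}Z_S\Bigr).
\]

Let $\mathrm{As}(S)\supset\mathrm{Lie}(S)$ be the multilinear parts of the free associative algebra and the free Lie algebra on letters $X_a$, $a\in S$. Let $\Omega$ be the contraction of $dt_1\wedge\dots\wedge dt_n$ with the Euler field. To a word $w=X_{a_n}\cdots X_{a_1}$ we attach the form
\[
\omega_w=\frac{\Omega}{t_{a_1}(t_{a_2}-t_{a_1})\cdots(t_{a_n}-t_{a_{n-1}})}.
\]

\begin{lem}\label{forms}
The map $\zeta\mapsto\sum_w\zeta(w)\omega_w$ is an isomorphism
\[
\mathrm{As}(N)^*\to H^0(\Mbar,\omega_{\Mbar}(\partial)).
\]
The image of $\zeta$ is regular along $C_S$ if and only if $\zeta$ kills $\mathrm{As}(N\setminus S)\mathrm{As}(S)$. It is regular along $Z_S$ if and only if $\zeta$ kills all the subspaces $w''\,\mathrm{Lie}(S)\,w'$ of $\mathrm{As}(N)$, where $w',w''$ are words.
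\end{lem}

\begin{proof}
Near a general point of $C_S$, write $t_a=\ve s_a$ for $a\in S$, where $\ve$ is a local equation of the divisor. Then $\Omega$ vanishes to order $|S|-1$. The denominator of $\omega_w$ vanishes to order at most $|S|$, with equality exactly when $w=w''w'$ with $w'$ a word on $S$. In that case the residue is $\omega_{w''}\boxtimes\omega_{w'}$, up to a sign independent of $w$. By induction on $n$, the $\omega_w$ are linearly independent, and the criterion for $C_S$ follows.

Near $Z_S$, write $t_a=t_*+\ve s_a$ for $a\in S$. Then $\Omega$ vanishes to order $|S|-2$. The denominator vanishes to order at most $|S|-1$, with equality exactly when $w=w''uw'$ with $u=X_{c_k}\cdots X_{c_1}$ a word on $S$. Up to a factor independent of $w$, the residue is the product of $\omega_{w''X_*w'}$ and $p_u=\prod_j(s_{c_{j+1}}-s_{c_j})^{-1}$.

So the criterion for $Z_S$ says that the values of the rational function $\Phi_S=\sum_up_u\,u$ span $\mathrm{Lie}(S)$. For any $a\in S$, partial fractions in $s_a$ give
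\[
\Phi_S=\sum_{a'\in S\setminus a}\frac1{s_a-s_{a'}}\,\Phi_{S\setminus a}\big|_{X_{a'}\mapsto[X_a,X_{a'}]}.
\]
By induction, the values span the sum over $a'$ of the spaces $\mathrm{Lie}(S\setminus a)|_{X_{a'}\mapsto[X_a,X_{a'}]}$. This sum is all of $\mathrm{Lie}(S)$, because $a$ is arbitrary and every Lie monomial contains a bracket of two letters.

Finally, logarithmic forms inject into the cohomology of the open stratum \cite{De}, whose Betti number in degree $n-1$ is $n!$. So the $n!$ forms $\omega_w$ are a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The number $b(S)$ depends only on $\ga=\be_S=\sum m_i\al_i$. It equals
\[
b(\ga)=\tfrac12(\ga,\ga)-\tfrac12\sum m_i(\al_i,\al_i).
\]
This is zero for the weight of a Serre relation. It is negative for an imaginary root. For a real root it equals $\frac12(\ga,\ga)(1-\hgt\ga^\vee)$, which is negative unless $\ga$ is simple. By the Gabber--Kac theorem \cite[Theorem 9.11]{K2}, $\fn$ is therefore the quotient of the free Lie algebra by the ideal generated by its weight spaces with $\hgt\ga\ge2$ and $b(\ga)\ge0$.

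Permutations act on $\Omega$ by the sign character. So in Lemma \ref{forms} the sign-isotypic forms correspond to $\fS_\be$-invariant functionals. Via $X_a\mapsto e_{i_a}$, these are the functionals on the weight $\be$ part of the free associative algebra on the $e_i$. The conditions along the $Z_S$ say that the functional factors through $U(\fn)_\be$. The conditions along the $C_S$ then say that it factors through $(\bU_\la)_{\la+\be}$. This computes $H^0$.

For the vanishing, take $R$ slightly larger than $\ph(\la)$ and put
\[
L=\sum_S\bigl(R-\ph(\la+\be_S)\bigr)C_S-\sum_Sb(S)Z_S .
\]
Then $\cE_\be(\la)=\omega_{\Mbar}(\lceil\ve L\rceil)$ for small $\ve>0$. The Kawamata--Viehweg theorem says that such a sheaf has no higher cohomology if $L$ is a nef and big $\bR$-divisor with simple normal crossing support (see \cite[\S9.1.C]{La}). So it remains to prove that $L$ is nef and big.

The divisor of the function $(t_a-t_{a'})^2/t_at_{a'}$ is
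\[
2\sum_{S\ni a,a'}Z_S-\sum_{|S\cap\{a,a'\}|=1}C_S .
\]
Summing these with coefficients $\frac12(\al_{i_a},\al_{i_{a'}})$, we find that $L$ is numerically equivalent to $\sum_Sh(S)C_S$, where
\[
h(S)=R-\ph(\la+\be_S)-\tfrac12(\be_S,\be-\be_S).
\]
By \eqref{convex}, $h$ is submodular. By assumption, $h(\emptyset)$ and $h(N)$ are positive.

There is a birational morphism from $\Mbar$ to the permutohedral toric variety \cite{LM}, under which the toric divisors pull back to the $C_S$. By the toric criterion for nefness, $\sum h_0(S)C_S$ is nef whenever $h_0$ is submodular and $h_0(\emptyset)=h_0(N)=0$. Lowering the values at $\emptyset$ and $N$ preserves submodularity. Hence $\sum C_S$ is nef, and so is $\sum(h(S)-r)C_S$ for small $r>0$. The divisor $\sum C_S$ is also big, being the pullback of the whole toric boundary. Therefore $L$ is nef and big.
\end{proof}

\section{Duality of local and global modules}\label{cat}

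We return to arbitrary $(\Bbbk,v)$ and fix a convex function $\ph$. Choose an injective additive map $\xi:P\to\bR$ with all $\xi(\al_i)>0$. Let $\prec$ be the total order on $P$ which compares the pairs $(\ph(\nu),-\xi(\nu))$ lexicographically.

On each finite set, $\prec$ is the order given by $\ph-\ve\xi$ for small $\ve>0$. So Theorem \ref{rank} applies to the sets $\{\preceq\nu\}$ and $\{\prec\nu\}$. From the definitions, $\bU_\nu=\sP_\nu^{\preceq\nu}$, and $D_{-\nu}$ is the largest quotient of $\sP_{-\nu}$ with weights in $-\{\preceq\nu\}$. In particular, for $\la\preceq\nu$ the map $\sigma$ identifies $V_{\preceq\nu}(\la,\nu)$ with $(D_{-\nu})_{-\la}$.

\begin{prop}\label{flag}
For $\la\prec\nu$ there is an exact sequence
\[
0\to\bU_\nu\otimes_\Bbbk V_{\preceq\nu}(\la,\nu)\to\sP_\la^{\preceq\nu}\to\sP_\la^{\prec\nu}\to0 .
\]
\end{prop}

\begin{proof}
In weight $\nu$ the first map is an isomorphism. In weight $\la$ the second map is an isomorphism and the first term is zero. In any other weight $\mu\prec\nu$, the sequence is \eqref{seq}. Its terms are projective by Theorem \ref{rank}. By \eqref{add}, the first term has the same rank as the kernel of the second map. A surjection between projective modules of the same finite rank is an isomorphism.
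\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
We change the signs of the weights and compute $\Ext^p_\fB(\bU_\la,N)$ for $N=D_{-\mu}^*$. We have $N_\mu=\Bbbk$, and all weights $\nu$ of $N$ satisfy both $\nu\le\mu$ and $\nu\preceq\mu$.

We begin with $p\le1$. Suppose that $\mu\preceq\la$. For every module $M$ with weights in $\{\preceq\la\}$ we have $\Hom_\fB(\bU_\la,M)=M_\la$. Thus $\Hom_\fB(\bU_\la,N)=N_\la$, which is $\Bbbk$ if $\la=\mu$ and zero otherwise. An extension of $\bU_\la$ by $N$ also has weights in $\{\preceq\la\}$, so a lift of the generator splits it.

Suppose that $\la\prec\mu$. For every module $M$ with weights in $\{\preceq\mu\}$ we have
\[
\Hom_\fB(M,N)=\Hom_\fB(D_{-\mu},M^*)=\Hom_\Bbbk(M_\mu,\Bbbk).
\]
This vanishes for $M=\bU_\la$. If $M$ is an extension of $\bU_\la$ by $N$, then $M_\mu=N_\mu$. So the identity of $N$ extends to $M$, and the extension splits.

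Now let $p\ge2$. A module with no weights $\le\mu$ has a resolution by direct sums of modules $\sP_\nu$ with $\nu\not\le\mu$. All its $\Ext$-groups with $N$ therefore vanish. This settles the case $\la\not\le\mu$. It also shows that $\Ext^\bullet_\fB(M,N)=\Ext^\bullet_\fB(\mathsf tM,N)$ for every $M$, where $\mathsf t$ is the exact functor
\[
\mathsf tM=M\Big/\bigoplus_{\nu\not\le\mu}M_\nu .
\]

For $\la\le\mu$ we use induction on the height of $\mu-\la$. Let $K$ be the kernel of $\mathsf t\sP_\la\to\mathsf t\bU_\la$. The module $\mathsf t\sP_\la^\Pi$ depends only on the finite set $\Pi\cap[\la,\mu]$. So Proposition \ref{flag} gives a finite filtration of $K$ with quotients
\[
\mathsf t\bU_\nu\otimes V_{\preceq\nu}(\la,\nu)\qquad(\la<\nu\le\mu,\ \la\prec\nu).
\]
The second factors are finitely generated projective $\Bbbk$-modules. By induction and the case $p=1$, we have $\Ext^{>0}_\fB(K,N)=0$. Since $\sP_\la$ is projective, we conclude that
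\[
\Ext^p_\fB(\bU_\la,N)\simeq\Ext^{p-1}_\fB(K,N)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Summing Proposition \ref{flag} over $\nu$ gives the first identity. Only finitely many terms contribute to each weight.

For the second, use the order $\prec'$ defined by the pairs $(\ph(\nu),\xi(\nu))$. Then $\sP_\nu^{\preceq'\nu}=U_\nu$, and Proposition \ref{flag} holds with the same proof. If $\la<\nu$ and $\ph(\nu)=\ph(\la)$, then $\la\prec'\nu$ and $V_{\preceq'\nu}(\la,\nu)=(\bU_\la)_\nu$. These $\nu$ give exactly the layers between $U_\la$ and $\bU_\la$.
\end{proof}

\appendix
\section{Sharpness of the convexity condition}

The modules of Definition \ref{def} make sense for any function $\ph$. We show that \eqref{convex} is the exact condition for the duality among quadratic functions with the standard diagonal.

\begin{prop}
In the classical case, let $B$ be a symmetric bilinear form on $P_\bR$ with $B(\al_i,\al_i)=(\al_i,\al_i)$ for all $i$. The conclusion of Theorem \ref{Th3} holds for $\ph(\nu)=\frac12B(\nu,\nu)+\ell(\nu)$ and every linear $\ell$ if and only if $B(\al_i,\al_j)\ge(\al_i,\al_j)$ for all $i\ne j$.
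\end{prop}

\begin{proof}
Sufficiency is Theorem \ref{Th3}. Suppose that $B(\al_i,\al_j)<(\al_i,\al_j)$. Put $d_i=\frac12(\al_i,\al_i)$, $m=1-a_{ij}$ and $\be=m\al_i+\al_j$. For any real $r$ we can choose $\ell$ so that $\ph(\al_l)>0$ for $l\ne i,j$ and
\[
\ph(k\al_i)=d_i\,k(k-r),\qquad\ph(k\al_i+\al_j)=d_i\,(k-m)(k-r'),
\]
where $r'=r-m-B(\al_i,\al_j)/d_i>r-1$. Take $r<1$ so close to $1$ that $r'>0$. Then $\ph$ is positive on all simple roots, so $\bU_0$ is the trivial module.

Let $N=D_{-\be}^*$. Since $\ph(\be)=0$, all weights of $N$ other than $\be$ have $\ph<0$. The Chevalley--Eilenberg resolution gives
\[
\sum_p(-1)^p\dim\Ext^p_\fB(\bU_0,N)=\sum_{0\le\ga\le\be}\kappa_\ga\dim N_\ga .
\]
The only $\ga\in[0,\be]$ with $\kappa_\ga\ne0$ are $0$, $\al_i$, $\al_j$ and $\be=\rho-s_is_j\rho$. The first three are not weights of $N$. So the sum equals $1$, and some $\Ext^p_\fB(\bU_0,D_{-\be}^*)$ is nonzero.
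\end{proof}

\end{document}
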